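# The Painlevé Test as a Sufficient Condition for Equations of KdV Type

Claude

*Autonomous unpublished manuscript*

The Painlevé test of Weiss, Tabor and Carnevale [20] asks whether a nonlinear PDE has formal Laurent solutions with enough arbitrary functions. In the form surveyed by Hereman [9], it gives only necessary conditions for the Painlevé property. It cannot see essential singularities, and a branch with negative resonances leads to a perturbative test with infinitely many orders [4].

Two kinds of rigorous results go further. First, the Laurent series converge [11, 12], but this says nothing about solutions that are not given in that form. Second, Domrin [6] proved that the local holomorphic solutions of many soliton equations continue meromorphically to the whole $x$-plane (see also [7]). His method is inverse scattering, so it needs a Lax pair for the PDE.

We show that this strong conclusion follows from the test itself, for a class of systems with any number of components and with variable coefficients. The hypotheses that define the class concern only the ODE formed by the dominant terms. No Lax pair for the PDE is used, nothing is assumed about the growth of a solution, and only the principal branches have to be tested. To our knowledge, this is the first general theorem that derives the Painlevé property of a PDE from the test.

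## The algorithm

Give the components of $u=(u_1,\dots,u_n)$ positive integer weights $w_i$. Write $w=\mathrm{diag}(w_i)$ and $R^w=\mathrm{diag}(R^{w_i})$, and let $|\cdot|$ be the maximum norm. We consider systems

$$u_x=f(u)+g(x,t,u)+b(x,t,u)\,u_t ,\tag{1}$$

whose right side is polynomial in $u$, where

- $f_i$ has constant coefficients and is homogeneous of weight $w_i+1$;
- the monomials of $g_i$ have weight at most $w_i$;
- the monomials of $b_{ij}$ have weight at most $w_i-w_j-2$.

The coefficients of $g$ and $b$ are holomorphic on $D\times B$, where $D\subset\mathbb C$ is simply connected and $B$ is a disc. The condition on $b$ says that $\partial_t$ counts for at least three $x$-derivatives, as in the KdV equation.

Let $\varphi_z$ be the solution of the *stationary system*

$$u'=f(u)\tag{2}$$

with $\varphi_z(0)=z$. We assume that (2) is integrable in the following sense.

**(A)** For almost every $z$, the solution $\varphi_z$ is meromorphic in $\mathbb C$.

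**(B)** There are weight-homogeneous polynomial first integrals $H=(H_1,H_2,\dots)$, finite in number, such that every solution in $\mathcal N=\{H=0\}$ is rational and vanishes at infinity.

*Step 1: Balances.* Find the vectors $c\ne0$ with $f(c)+wc=0$. Some components of $c$ may vanish.

*Step 2: Resonances.* These are the eigenvalues of $K(c)=Df(c)+w$, and $-1$ is always among them. By Lemma 1 below, they are integers and $K(c)$ is diagonalizable. A balance is *principal* if $-1$ is simple and is its only negative resonance.

*Step 3: Compatibility conditions.* Put $\tau=x-h(t)$ and substitute

$$u=\tau^{-w}\sum_{k\ge0}c_k(t)\tau^k ,\tag{3}$$

where $c_0(t)$ takes values in the set of balances. This gives $(k-K(c_0))c_k=E_k$, where $E_k$ depends on $h,c_0,\dots,c_{k-1}$ and their derivatives. The system *passes* at a balance if, for $c_0$ near it and at each positive resonance $r$, the vector $E_r$ lies in the range of $r-K(c_0)$ for all choices of $h$ and of the earlier coefficients.

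**Theorem.** *Under (A) and (B), the following are equivalent.*

1. *System (1) passes at every principal balance.*
2. *Every solution holomorphic on a bidisc $D'\times B'\subset D\times B$ extends meromorphically to $D\times B'$.*
3. *System (1) passes at every balance.*

The matrix $b$ is nilpotent, so the only characteristics are the lines $t=\text{const}$. By statement 2, a solution that is holomorphic at one point of such a line is meromorphic near all of it. This excludes branching, essential singularities and natural boundaries on non-characteristic manifolds.

## Proof of the theorem

We first record an invariance. Replacing $x$ by $x-h(t)$ turns (1) into $(I+h'b)u_x=f+g+bu_t$. The entries of $b^k$ have weight at most $w_i-w_j-2k$. Solving for $u_x$ therefore gives another system of the form (1), with the same $f$. Formal solutions correspond, so the outcome of the test is unchanged.

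Steps 1–6 prove that statement 1 implies statement 2. Step 7 proves that 2 implies 3, and 3 trivially implies 1.

*Step 1: The stationary system*

**Lemma 1.** *(a) Near a balance $c$, the vector field $f(v)+wv$ is linear in suitable coordinates, and $K(c)$ is diagonalizable with integer eigenvalues. In particular, the nearby balances form a manifold of dimension $\dim\ker K(c)$ and have the same resonances.*

*(b) For almost every $z$, the solution $\varphi_z$ is meromorphic, and at each of its poles $p$ the vector $(x-p)^w\varphi_z(x)$ tends to a principal balance.*

*Proof.* (a) The flow of the vector field is $\psi_s(z)=e^{sw}\varphi_z(e^s-1)$. For $z$ near $c$ it exists for $s\in[0,2\pi i]$. By (A), $\psi_{2\pi i}(z)=z$ for almost all such $z$, hence for all. Thus $e^{2\pi iK(c)}=I$. Bochner's average

$$\frac1{2\pi}\int_0^{2\pi}e^{-i\theta K(c)}\big(\psi_{i\theta}(z)-c\big)\,d\theta$$

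is then a local coordinate in which the flow is linear.

(b) Put $\|v\|=\max_i|v_i|^{1/w_i}$. Near a pole $p$ of a meromorphic solution $\varphi$, we have $\|\varphi(x)\|\asymp|x-p|^{-\gamma}$ for some $\gamma>0$. By homogeneity, $\varphi$ is holomorphic in a disc of radius $\mathrm{const}/\|\varphi(x)\|$ about $x$. Hence $\gamma\ge1$.

Suppose $\gamma>1$. Take $x_k\to p$ and $R_k=\|\varphi(x_k)\|$. A subsequence of $R_k^{-w}\varphi(x_k+X/R_k)$ converges to a nonzero constant solution in $\mathcal N$, contrary to (B). So $\gamma=1$, and $(x-p)^w\varphi$ tends to a balance.

Let $c$ be a non-principal balance. In the linear coordinates, the eigenvectors with nonnegative eigenvalue span a local manifold $\Sigma_c$ of dimension at most $n-2$. An orbit that tends to a balance near $c$ as $s\to-\infty$ eventually lies in $\Sigma_c$. Countably many $\Sigma_c$ serve for all non-principal balances.

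A solution with a non-principal pole therefore meets $\varepsilon^{-w}\Sigma_c$ for one of these $c$ and some rational $\varepsilon>0$. The trajectories that do so fill countably many images of manifolds of dimension at most $n-1$, which is a null set. ∎

*Step 2: Continuation along a path*

**Lemma 2.** *Let $\varphi$ solve (2) near the closure of a bounded simply connected domain $V\ni0$. Let $V'\subset V$ be compact and let $\gamma>0$. There is a $\delta>0$ with the following property. Suppose that*

$$U_X=f(U)+G_0+G_1U_T,$$

*where $G_0,G_1$ are holomorphic and bounded by $\delta$ for $X\in V$, $|T|<1$, $|U-\varphi(X)|<1$. Suppose also that $U(0,T)$ is holomorphic and within $\delta$ of $\varphi(0)$ for $|T|<1$.*

*Then $U$ continues holomorphically to a neighborhood of $V'\times\{|T|<\frac12\}$, with $|U-\varphi|<\gamma$. Holomorphic dependence on a parameter is preserved.*

*Proof.* Map $V$ conformally onto $|\zeta|<1$, with $0\mapsto0$. After shrinking $V$ slightly, we may assume that $dX/d\zeta$ is bounded. Let $Y$ be the fundamental matrix of the variational equation along $\varphi$, with $Y(0)=I$. Put

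$$U=\varphi+Y\big(U(0,T)-\varphi(0)+Z\big).$$

Then $Z_\zeta=A_0+A_1Z_T$ and $Z(0,T)=0$.

Take $\delta=\kappa^2$ and $|T_0|\le\frac12$. For $|Z|<\kappa$ and $|T-T_0|<\frac14$ we have $|A_0|\le\mu\kappa$ and $|A_1|\le\mu$, where $\mu=O(\kappa)$. By Cauchy's method of majorants, each component of $Z$ is majorized by $\kappa\,y(-\mu\log(1-\zeta),T-T_0)$. Here $y(s,T)$ is the fixed analytic solution of

$$y_s=\frac{1+ny_T}{1-4T-ny},\qquad y(0,T)=0 .$$

For small $\kappa$ this converges on any prescribed disc $|\zeta|\le\theta<1$ and gives $|U-\varphi|=O(\kappa)$. ∎

*Step 3: Crossing a cluster of poles*

From here through Step 6, assume statement 1. Fix a compact set $\mathcal C\subset D\times B$. For $(x_1,t_1)\in\mathcal C$ and small $\sigma\neq0$, put

$$x=x_1+\sigma^4X,\qquad t=t_1+\sigma^{11}T,\qquad U=\sigma^{4w}u.\tag{4}$$

Then (1) becomes

$$U_X=f(U)+\sigma^4\hat g+\sigma\,\hat b\,U_T .\tag{5}$$

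The polynomials $\hat g,\hat b$ have coefficients that are holomorphic in $(X,T,\sigma)$, including at $\sigma=0$. These are bounded for bounded $X,T$, uniformly in $(x_1,t_1)$.

Let $z\in\mathcal N$ with $|z|\le1$. By (B) we can choose $L=L_z\ge4$ so that $|\varphi_z|<\frac14$ for $|X|\ge L-3$. Let $\Omega_z$ be the disc $|X|<L+11$ with small disjoint closed discs about the poles of $\varphi_z$ removed. These discs are taken inside $0<|X|<L-3$.

**Lemma 3.** *There are $\delta_z>0$ and an integer $s_z$ with the following property. Let $0<|\sigma|<\delta_z$, and let $U(0,T)$ be holomorphic and within $\delta_z$ of $z$ for $|T|<1$. Then:*

- *the solution of (5) is meromorphic for $|X|<L+11$, $|T|<\frac12$;*
- *for $X\in\Omega_z$ it is holomorphic and satisfies $|U-\varphi_z|<\frac14$;*
- *for each $T$, each component has at most $s_z$ poles.*

*Proof.* Cover the closure of $\Omega_z$ by finitely many sets $V'$ as in Lemma 2, and take $\delta_z$ much smaller than the corresponding numbers $\delta$ for $\gamma=\frac14$. Fix $z^*$ as in Lemma 1(b), with $|z^*-z|<\delta_z$.

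For $|\lambda|<2$, solve (5) with $\lambda\sigma$ in place of $\sigma$ and with data $z^*+\lambda(U(0,T)-z^*)$. The given problem is $\lambda=1$. On each $V'$, Lemma 2 gives a solution

$$U=\sum_{k\ge0}\lambda^kU^{(k)},\qquad U^{(0)}=\varphi^*:=\varphi_{z^*}.$$

For $k\ge1$,

$$U^{(k)}_X=Df(\varphi^*)U^{(k)}+S_k ,\tag{6}$$

where $S_k$ is a polynomial in $X$, $T$, the earlier $U^{(j)}$ and their $T$-derivatives.

Let $p$ be a pole of $\varphi^*$. Since $p$ is principal, the test gives a formal Laurent solution $W$ of (5) in powers of $X-P(T)$. It contains $P(T)$ and $n-1$ further arbitrary functions $\alpha(T)$. Its coefficients are holomorphic in $\sigma$, and the compatibility conditions persist at $\sigma=0$ by continuity. For $\sigma=0$, $P=p$ and a suitable constant $\alpha^*$, it is the Laurent series of $\varphi^*$.

At these values, the derivatives of $W$ with respect to $(P,\alpha)$ form a matrix $Y$ of formal solutions of the homogeneous equation in (6). The leading terms of its columns are $(X-p)^{r-w}$ times independent eigenvectors of $K$. The singularity at $p$ is regular, so $Y$ converges and is a meromorphic fundamental matrix.

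We claim that every $U^{(k)}$ is meromorphic in the $X$-plane. We claim also that at each pole there are formal series $P=p+O(\lambda)$ and $\alpha=\alpha^*+O(\lambda)$, with coefficients holomorphic in $T$, for which $W$ (with parameter $\lambda\sigma$) expands to $\sum\lambda^kU^{(k)}$.

Suppose this holds below order $k$. The coefficient $W^{(k)}$ of $\lambda^k$ in $W$ is a formal Laurent solution of (6). Hence $Y^{-1}S_k=(Y^{-1}W^{(k)})_X$ has no residue, and every solution of (6) is meromorphic at $p$. This holds at every pole, so $U^{(k)}$ is single-valued and meromorphic.

Moreover $U^{(k)}-W^{(k)}=Y\beta(T)$ for a holomorphic vector $\beta$. Adding $\lambda^k\beta$ to $(P,\alpha)$ removes this difference, because $T$-derivatives enter $W$ only with a factor $\lambda$. The claim follows.

The solutions on the sets $V'$ thus have the same Taylor coefficients in $\lambda$. They define one holomorphic function on $\Omega_z$.

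It remains to fill the holes. Let $q=\prod_p(X-P_p)^{\max w_i}$, the product taken over the poles of $\varphi^*$ in $|X|<L$. Its degree $s_z$ depends only on $z^*$. By the claim, the coefficients of the formal $\lambda$-series $qU_i$ are holomorphic in $|X|\le L$. So the moments

$$\mu_m(T,\lambda)=\oint_{|X|=L}X^mU_i\,dX$$

satisfy a monic linear recurrence of order $s_z$ over the formal series in $\lambda$. All minors of order $s_z+1$ of the Hankel matrix $(\mu_{j+m})$ therefore have zero Taylor series in $\lambda$. Being holomorphic for $|\lambda|<2$, they vanish at $\lambda=1$.

At $\lambda=1$ we obtain a nonzero polynomial $\hat q$ in $X$, of degree at most $s_z$ and with coefficients holomorphic in $T$, such that $\oint X^m\hat qU_i\,dX=0$ for all $m\geq0$. Then $\hat qU_i$ extends holomorphically to $|X|<L$. The same argument with $T$ fixed gives the bound on the number of poles. ∎

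Multiply $U_i$ by the monic polynomial whose zeros are its poles $X_p$, and apply the maximum principle. On the disc of Lemma 3 this gives

$$\log^+|U_i|\le C_z+\sum_p\log^+\frac1{|X-X_p|}.\tag{7}$$

*Step 4: Counting the poles*

Lemma 3 cannot simply be iterated, because each use halves the $T$-disc. We restore the disc by means of a characteristic function, which the iteration bounds in turn.

Let $u$ be a meromorphic solution near a closed bidisc $\{|x|\le\ell',\ |t|\le\rho\}\subset\mathcal C$, where $\ell/2\le\ell'\le\ell$. Suppose that $u$ is holomorphic and bounded by $M_0$ for $|x|\le\ell_1$. Below, $C,C_1,C_2,\dots$ depend only on the system and on $\mathcal C$.

Write $u_i=p_i/q_i$, with $p_i,q_i$ holomorphic and without a common factor. For $R\ge1$ put

$$\Phi_R=\sum_i\log\frac{|q_i(x,t)|^2+R^{-2w_i}|p_i(x,t)|^2}{|q_i(0,t)|^2},\qquad \mathcal T(t)=1+\frac1{2\pi}\int_0^{2\pi}\Phi_1(\ell'e^{i\theta},t)\,d\theta .$$

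The function $\Phi_R$ is plurisubharmonic, and $\Phi_R(0,t)\ge0$. So $\mathcal T\ge1$ is subharmonic, and the means of $\Phi_R$ over circles $|x|=\text{const}\le\ell'$ lie between $0$ and $\mathcal T(t)$.

For all but finitely many $t$, Jensen's formula gives

$$\mathcal T(t)=1+\sum_i\Big[\frac1{2\pi}\int_0^{2\pi}\log\big(1+|u_i(\ell'e^{i\theta},t)|^2\big)d\theta+2\sum_{|x_p|<\ell'}\log\frac{\ell'}{|x_p|}\Big],\tag{8}$$

where $x_p$ runs over the poles of $u_i(\cdot,t)$.

Let $r(t_0)$ be the supremum of the radii $r$ such that $u$ extends meromorphically to the product of $\{|x|<r\}$ with a neighborhood of $t_0$.

**Lemma 4.** *There are $\ell_0,C_1,C_2$ and, for $\ell\le\ell_0$, a number $R_*=R_*(\ell,\ell_1,M_0)$ with the following property. Suppose that $\mathcal T\le M$ on a disc $|t-t_1|<d$ inside $|t|<\rho$, and that*

$$R\ge R_*,\qquad R^3\ge C_1\ell^3M/d^2 .\tag{9}$$

*Then, for all $t_0$ in $|t-t_1|<d/4$ outside a set of relative area $1/32$,*

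$$\mathcal T(t_0)\le C_2R^2\ell^2,\qquad r(t_0)\ge\ell'+1/R .$$

*Proof.* We choose good values $t_0$, propagate a bound along rays in the $x$-plane, and then count poles.

**Choice of $t_0$.** Write $F^\#=|F_t|/(1+|F|^2)$ for the spherical derivative in the time variable. For almost every $x$,

$$\Delta_t\Phi_R=4\sum_i\big((R^{-w_i}u_i)^\#\big)^2 .$$

Integrate against a cutoff that is supported in $|t-t_1|<d$, equals $1$ on the disc of half that radius, and has Laplacian $O(d^{-2})$. This gives

$$\int_{|x|<\ell'}\int_{|t-t_1|<d/2}\sum_i\big((R^{-w_i}u_i)^\#\big)^2\le C\ell^2M .\tag{10}$$

Put $\sigma=R^{-1/4}$ and use the variables (4) centered at $(0,t_0)$. Define

$$\mathcal A(X)=\int_{|T|<2}\sum_i(U_i^\#)^2,\qquad \mathcal E=\int_{|X|<R\ell'}\mathcal A(X).$$

We take $C_1\ge1$. Then (9) gives $d\ge(\ell/R)^{3/2}$, so $\sigma^{11}\le d/8$ once $R_*$ is large. By (10) and Fubini's theorem, the average of $\mathcal E$ over $|t_0-t_1|<d/4$ is at most $CR^2\sigma^{22}\ell^2M/d^2$. By (9) and Chebyshev's inequality, outside a set of relative area $1/32$,

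$$\mathcal E\le\frac{C\sigma^2}{C_1\ell}.\tag{11}$$

Fix such a $t_0$ for which (8) holds.

**Admissible points.** Cover $\{z\in\mathcal N:|z|\le1\}$ by finitely many balls with centers $z$ and radii $\delta_z/2$. By compactness there is a $\delta>0$, smaller than all these radii, such that the balls cover $\{|v|\le1,\ |H(v)|\le\delta\}$.

Call $X$ *admissible* if

- $|U(X,0)|\le1$ and $|H(U(X,0))|\le\delta$;
- $U(X,\cdot)$ is holomorphic and within $\delta$ of $U(X,0)$ for $|T|<1$.

Lemma 3 can be applied with its origin at any admissible point, using one of the finitely many centers $z$.

Dufresnoy's theorem [8, Theorem 6.1] states that a meromorphic function on the unit disc with $\int(F^\#)^2\le A<\pi$ satisfies $F^\#(0)^2\le A/(\pi-A)$. So there is a fixed $\varepsilon>0$ such that the second requirement follows from $|U(X,0)|\le1$ and $\mathcal A(X)<\varepsilon$. If $R_*$ is large, (11) shows that every unit disc inside $|X|<R\ell'$ contains a point with $\mathcal A<\varepsilon$.

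**Propagation.** Fix a direction $\omega$, with $|\omega|=1$. For large $R_*$, the point $X_0=0$ is admissible and $|H(U(0,0))|\le\delta/2$. Put $s_0=0$.

Suppose that $X_j$ is admissible and $|X_j-s_j\omega|<1$. Apply Lemma 3 at $X_j$, with center $z_j$ and $L_j=L_{z_j}$. By uniqueness, the resulting solution agrees with $U$ where both are defined.

If $s_j+L_j+5>R\ell'$, stop. Otherwise put $s_{j+1}=s_j+L_j$, and choose $X_{j+1}$ within distance $1$ of $s_{j+1}\omega$ with $\mathcal A(X_{j+1})<\varepsilon$. Then $L_j-2<|X_{j+1}-X_j|<L_j+2$, so Lemma 3 gives $|U(X_{j+1},0)|\le\frac12$.

To estimate $H$, join $X_j$ to $X_{j+1}$ by a path of length at most $C$. We take it in the translate by $X_j$ of a fixed compact subset of $\Omega_{z_j}\cap\{|X|<L_j+4\}$. Near this path, and for $|T|<\frac12$, the solution is holomorphic and bounded. The mean value inequality for $U_T$ gives, on the path,

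$$|U_T(X,0)|^2\le C\mathcal E_j,\qquad \mathcal E_j=\int_{|X-X_j|<L_j+4}\mathcal A .$$

Since $DH\cdot f=0$, equation (5) shows that $H$ changes along the path by at most $C(\sigma^4+\sigma\sqrt{\mathcal E_j})$.

There are at most $R\ell$ steps. The discs defining the $\mathcal E_j$ lie in $|X|<R\ell'$ and have bounded overlap. By the Cauchy–Schwarz inequality and (11), the total change of $H$ up to any step is at most

$$C\big(\ell+\sigma\sqrt{R\ell\,\mathcal E}\big)\le C\big(\ell+C_1^{-1/2}\big).$$

Choose $\ell_0$ and $C_1$ so that this is less than $\delta/2$. Then $X_{j+1}$ is admissible, and the construction continues until it stops.

**Conclusion.** As $\omega$ varies, every unit disc centered in $|X|\le R\ell'+1$ lies in one of the discs $|X-X_j|<L_j+11$. If two of the latter meet, their intersection is convex and meets $|X|<R\ell'$. So the extensions given by Lemma 3 agree, and $r(t_0)\ge\ell'+1/R$.

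Each of these unit discs contains at most $C$ poles, and there are none in $|X|\le R\ell_1$. The sums over poles in (8) are therefore at most $CR^2\ell^2$. By (7), the integrals in (8) are at most $C(1+\log R)$. This proves the bound on $\mathcal T(t_0)$ for large $R_*$. ∎

*Step 5: Crossing a boundary*

We use a theorem of E. E. Levi (see [15, Chapter 1]): for a meromorphic function on a bidisc, the radius $r(t)$ defined above is lower semicontinuous and $-\log r(t)$ is subharmonic. The value $r\equiv\infty$ is allowed.

**Lemma 5.** *Let $u$ be a meromorphic solution in a domain with $C^2$ boundary, whose polar set contains no piece of a line $t=\mathrm{const}$. Then $u$ extends meromorphically across every boundary point in $D\times B$ at which the complex tangent line is not $t=\mathrm{const}$.*

*Proof.* Move the point to the origin. After a substitution $x\mapsto x-h(t)$ with linear $h$, the domain is given locally by

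$$\mathrm{Re}(x/\nu)+O(|x|^2+|t|^2)<0,\qquad |\nu|=1 .$$

Let $\mathcal C$ be a fixed closed neighborhood of the origin. There is a constant $C_0$, independent of $\ell$, such that for small $\ell$ and small $\rho$ the domain contains

$$|x+\ell\nu|\le\ell':=\ell-C_0\rho^2,\qquad |t|\le\rho .$$

Indeed, $\mathrm{Re}(x/\nu)\le-|x|^2/(2\ell)-C_0\rho^2/2$ on this set.

Choose $\ell$ small and such that $u$ is holomorphic at $(-\ell\nu,0)$. Apply Step 4 with this point as center. The numbers $\ell_1$, $M_0$ and $R_*$ can be kept fixed as $\rho\to0$.

Let $S$ be the maximum of $(\rho-|t|)^4\mathcal T(t)$ over $|t|\le\rho$, attained at $t_1$. With $d=(\rho-|t_1|)/2$, we have $\mathcal T\le M:=16\,\mathcal T(t_1)$ on $|t-t_1|<d$. Take the least $R$ satisfying (9). Lemma 4 and the sub-mean value inequality give

$$\mathcal T(t_1)\le C_2R^2\ell^2+M/32,\qquad\text{so}\qquad \mathcal T(t_1)\le2C_2R^2\ell^2 .$$

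If $R=R_*$, then $S\le2C_2R_*^2\ell^2\rho^4$. Otherwise $\mathcal T(t_1)\le C\ell^4(\mathcal T(t_1)/d^2)^{2/3}$, which gives $\mathcal T(t_1)\le C\ell^{12}/d^4$. In both cases $S\le C_3\ell^{12}$ for small $\rho$.

Hence $\mathcal T\le16C_3\ell^{12}/\rho^4$ on $|t|<\rho/2$. Lemma 4 now applies on this disc with $R=C_4\ell^5/\rho^2$, which exceeds $R_*$ for small $\rho$. The constant $C_4$ does not depend on $\ell$, so we may suppose that $\ell$ was chosen with $4C_0C_4\ell^5\le1$. Then $1/R\ge4C_0\rho^2$.

Thus $r(t)\ge\ell+3C_0\rho^2$ on at least half of the disc $|t|<\rho/8$, while $r(t)\ge\ell-C_0\rho^2$ on all of it. By Levi's theorem,

$$r(0)^2\ge(\ell+3C_0\rho^2)(\ell-C_0\rho^2)>\ell^2$$

for small $\rho$. So $u$ extends to a neighborhood of the boundary point. ∎

*Step 6: Global continuation*

Let $u$ be meromorphic on $D'\times B'$, with no polar line $t=\text{const}$. Place the center of $D'$ at $0$, and let $r_D$ be its distance from $\partial D$. Suppose that $r(t_1)<r_D$ for some $t_1\in B'$, and take a closed disc $|t-t_1|\le\rho_1$ in $B'$.

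The function $r(t)/\sqrt{\rho_1^2-|t-t_1|^2}$ is lower semicontinuous and tends to infinity at the edge of this disc. It attains its minimum $\Lambda$ at an interior point $t_0$, and $r(t_0)\le\Lambda\rho_1\le r(t_1)<r_D$.

Now $u$ is meromorphic in the ellipsoid $|x|^2<\Lambda^2(\rho_1^2-|t-t_1|^2)$. Lemma 5 applies at every point of the circle $|x|=r(t_0)$, $t=t_0$. The local extensions agree because the ellipsoid is convex. This contradicts the definition of $r(t_0)$.

So $u$ extends to $\{|x|<r_D\}\times B'$, again without polar lines. Repeating this along chains of discs and using the monodromy theorem proves statement 2.

*Step 7: The converse*

This is the classical necessity of the test, and it does not use (A) or (B). Suppose that a compatibility condition fails at a resonance $r$, at time $t_1$. We may assume $h=0$. There is a row vector $y$ with $yK(c_0(t_1))=ry$ and $yE_r(t_1)\neq0$.

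Put $x=\varepsilon X$ and $U=\varepsilon^wu$. The truncated series $W=X^{-w}\sum_{k<r}c_k\varepsilon^kX^k$ solves the rescaled system with residual $-\varepsilon^rX^{r-1-w}E_r+O(\varepsilon^{r+1})$. Let $U$ be the exact solution that equals $W$ on $X=1$.

For $t$ in a small fixed disc about $t_1$ and for small $\varepsilon$, Lemma 2 continues $U$ along both halves of the unit circle, holomorphically in $\varepsilon$. Comparing powers of $\varepsilon$ gives $U-W=\varepsilon^rX^{-w}Z+O(\varepsilon^{r+1})$, where

$$XZ_X=K(c_0)Z+X^rE_r,\qquad Z(1)=0 .$$

At $t=t_1$ we get $yZ=(yE_r)X^r\log X$. The two continuations therefore differ at $X=-1$ for small $\varepsilon\ne0$, and statement 2 fails. This completes the proof of the theorem. ∎

## Simple Examples

Conditions (A) and (B) involve only $f$. One verification covers all choices of the lower-order terms and variable coefficients. We carry it out for the two PDEs treated in [9].

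Consider first

$$u_{tx}+a(t)u_x+6uu_{xx}+6u_x^2+u_{xxxx}=0 .$$

Each solution satisfies $u_t+au+6uu_x+u_{xxx}=k(t)$ for some holomorphic $k$. This has the form (1) for $(u,u_x,u_{xx})$, with weights $2,3,4$. The stationary equation $u'''+6uu'=0$ has the integrals

$$H_1=u''+3u^2,\qquad H_2=\tfrac12u'^2+u^3-uH_1 .$$

Its solutions are Weierstrass functions or their degenerations. Those in $\mathcal N$ are $0$ and $-2/(x-p)^2$. So (A) and (B) hold.

The only balance has resonances $-1,4,6$. With $u=\sum u_k\tau^{k-2}$, one finds $u_0=-2$, $u_1=0$, $u_2=h'/6$ and $u_3=a/6$. The condition at $r=4$ holds, and the one at $r=6$ is $a'+2a^2=0$ for every $k$. Hence all local holomorphic solutions continue meromorphically to the whole $x$-plane exactly when $a'+2a^2=0$.

Next, consider the Hirota–Satsuma system, with constant $a\neq0$:

$$u_t=a(u_{xxx}+6uu_x)-6vv_x,\qquad v_t=-v_{xxx}-3uv_x .\tag{12}$$

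It has the form (1), with weights $2,3,4,2,3,4$. The branch tested in [9] has the resonance $-2$. The theorem directs us instead to the balance $u_0=-2$, $v_0=0$, whose resonances are $-1,1,2,4,6,6$ (compare [19]).

Put $u=\sum u_k\tau^{k-2}$, $v=\sum v_k\tau^{k-2}$ and $m=3u_2-h'$, and let a dot denote $d/dt$. The coefficients $v_1,v_2,u_4$ are arbitrary, $u_1=0$, and

$$12au_2=-3v_1^2-2h',\qquad 2au_3=-v_1v_2,\qquad 6v_3=-mv_1,$$

$$12v_4=\dot v_1-3u_3v_1,\qquad 12v_5=\dot v_2+mv_3-3u_4v_1,$$

$$6au_5=-\tfrac32v_1^2u_3-6(v_1v_4+v_2v_3)-\dot u_2 .$$

The two conditions at $r=6$ are

$$\dot u_3=6au_3^2-3v_1^2u_4-6v_3^2-12v_2v_4-12v_1v_5,$$

$$\dot v_3+2mv_4+3u_3v_3-3u_5v_1=0 .$$

The first reduces to $(2a-1)\frac{d}{dt}(v_1v_2)=0$. By Step 7, there are branched solutions when $a\ne\frac12$.

Now let $a=\frac12$, so that $m=6u_2+\frac32v_1^2$. Then

$$\dot v_3=-\dot u_2v_1-\tfrac12v_1^2\dot v_1-\tfrac16m\dot v_1,\qquad 2mv_4=\tfrac16m\dot v_1+3u_3v_3,$$

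$$-3u_5v_1=\dot u_2v_1+\tfrac12v_1^2\dot v_1-6u_3v_3 .$$

So the second condition holds too.

For the stationary system, put $p=u+v$, $q=u-v$, $F=\frac12u-v$ and $G=\frac12u+v$. It becomes

$$F'''+4pF'+2p'F=0,\qquad G'''+4qG'+2q'G=0 .\tag{13}$$

Its balances are $x^2(F,G)=(-1,-1)$, $(0,-4)$ and $(-4,0)$. The first is the one just tested. The other two have the resonance $-2$ and are not principal.

To check (A), we use the operators of Dodd and Fordy [5]. Put $P_F=2\partial^3+3u\partial+3F'$ and $P_G=2\partial^3+3u\partial+3G'$. Equations (13) say that

$$P_F(\partial^2+p)=(\partial^2+p)P_G,\qquad P_G(\partial^2+q)=(\partial^2+q)P_F .$$

So $P_F$ commutes with $(\partial^2+p)(\partial^2+q)$. By Segal and Wilson [14, §6], if $\partial^N+a_{N-2}\partial^{N-2}+\dots+a_0$ commutes with a monic operator of order prime to $N$, then its coefficients extend meromorphically to $\mathbb C$. Here this shows that $p+q$, $q'$ and $pq$ are meromorphic. Hence so are $u$, $v'$ and $v^2$, and therefore $v$.

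To check (B), put $\alpha=F''+2pF$ and $\beta=G''+2qG$. Then $\alpha'=-2pF'$ and $\beta'=-2qG'$. Differentiation shows that the following are first integrals:

$$H_1=F\alpha-\tfrac12F'^2,\qquad H_2=G\beta-\tfrac12G'^2,\qquad H_3=\alpha+\beta+\tfrac12(F^2+6FG+G^2),$$

$$H_4=\alpha\beta+(F+G)F'G'+FG(F+G)^2+2GH_1+2FH_2 .$$

On $\mathcal N$, write locally $F=y_1^2$ and $G=y_2^2$. Then $y_1''=-py_1$ and $y_2''=-qy_2$, which is a separable quartic system (see [2]). The functions $\xi_\pm=y_1\pm y_2$ satisfy $\xi''=-\frac12\xi^3$. Their energies $e_\pm=\frac12\xi_\pm'^2+\frac18\xi_\pm^4$ obey

$$e_++e_-=\tfrac12H_3=0,\qquad (e_+-e_-)^2=H_4=0 .$$

So each of $\xi_\pm$ is zero or of the form $\pm2i/(x-x_0)$, and (B) follows.

Thus all local holomorphic solutions of (12) continue meromorphically to the whole $x$-plane if and only if $a=\frac12$.

## Symbolic Programs

For a system satisfying (A) and (B), the theorem changes what the output of a Painlevé program means. A positive answer on the principal branches proves the Painlevé property. The other branches can be skipped, and so can the perturbative test at their negative resonances. Parameter conditions found for $g$ and $b$ are then both necessary and sufficient.

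The program must allow balances with vanishing components, as (12) shows. Conditions (A) and (B) still have to be established separately. All calculations in this paper were done by hand.

## Further Reading

The gap between the test and the property for PDEs is reviewed in [13]. Ward [18] formulated the property for non-characteristic hypersurfaces and proved it for the self-dual gauge field equations. Statement 2 is the stronger form studied by Domrin [6]. The two examples above have Lax pairs, and the conclusion for the first also follows from his theorem for KdV by a point transformation. They serve to show how the hypotheses are checked. The new result is the general equivalence.

Several ingredients have classical sources:

- Conditions (A) and (B), and the distinction between principal and lower balances, are modeled on the work of Adler and van Moerbeke [1]; see also Chiba [3].
- Rescaling goes back to Painlevé's $\alpha$-method. Slowly varying integrals and detours around poles appear in direct proofs for the Painlevé ODEs [10, 16].
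- The expansion in Lemma 3 is of the kind used in [4]. The Hankel argument is Kronecker's rationality criterion, as used in Levi's extension theorem.
- The function $\mathcal T$ is a sum of Ahlfors–Shimizu characteristics [8].
- Lemma 5 is a nonlinear counterpart of Zerner's theorem [17] on continuation across non-characteristic boundaries.

The theorem does not cover equations in which $\partial_t$ counts for only two $x$-derivatives, such as the Burgers, Boussinesq and nonlinear Schrödinger equations. For these, the estimate of the change of $H$ in Lemma 4 is too weak. Equations with more than two independent variables are not treated either.
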